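\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\rd}{{\rm rd}}
\newcommand{\Vol}{{\rm Vol}_{\ZZ}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Int}{{\rm Int}}
\newcommand{\Sol}{{\rm Sol}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\e}{\varepsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

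\title{Confluent $A$-hypergeometric functions and determinants of rapid decay periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esterov and Takeuchi \cite{E-T} proved that, for nonresonant parameters, integration over rapid decay cycles is an isomorphism onto the space of confluent $A$-hypergeometric functions. We compute the determinant of these periods for every $A$ and every parameter, in a basis of cycles defined over $\ZZ$. It is a product of Gamma factors, powers of facet resultants and one exponential. We deduce it from an exact saddle point formula, which holds also for degenerate Laurent polynomials.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $A=\{a(1),\ldots,a(N)\}$ be a finite set of generators of $\ZZ^n$, let $\Delta$ be the convex hull of $A\cup\{0\}$, and set $h_z(x)=\sum_j z_jx^{a(j)}$. Adolphson \cite{A} extended the $A$-hypergeometric systems of Gelfand-Kapranov-Zelevinsky to such arbitrary sets $A$. The main theorem of Esterov-Takeuchi \cite{E-T}, which is the confluent counterpart of that of \cite{G-K-Z-1}, concerns their solutions
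\begin{equation}\label{INT}
u(z)=\int_{\gamma}\exp(h_z(x))\,x_1^{c_1-1}\cdots x_n^{c_n-1}\,dx_1\wedge\cdots\wedge dx_n .
\end{equation}
It says that if $c\in\CC^n$ is nonresonant and $h_z$ is non-degenerate, then $\gamma\mapsto u$ is an isomorphism from Hien's rapid decay homology group onto the space of all solutions. The Addendum to \cite{E-T} weakens the condition on $c$ by means of Schulze-Walther \cite{S-W}. Further descriptions of the system or its solutions by direct images and cycles were given by Steiner \cite{St}, Matsubara-Heo \cite{MH-2} and Lee-Zhang \cite{L-Z}; see also Fu \cite{Fu}.

The theorem of \cite{E-T} asserts that a square matrix of periods has non-zero determinant. In this paper we calculate that determinant, with no assumption on $A$ or $c$. Write the inequality defining a facet $F$ of $\Delta$ as $\ell_F\geq -m_F$, where $\ell_F$ is a primitive integral linear form. Let $V$ and $V_F$ be the normalized volumes of $\Delta$ and $F$. The rapid decay homology of the universal covering of $(\CC^*)^n$ is free over $\ZZ[t_1^{\pm1},\ldots,t_n^{\pm1}]$, and the monomials give a canonical generator of the determinant of the de Rham cohomology. With these normalizations, our main result (Theorem \ref{Main}) says that the determinant is
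\begin{equation}\label{DET}
(2\pi)^{\frac{nV}{2}}\;e^{\tau(z)}\;
\prod_{F}E_F(z)^{\ell_F(c)-\frac{1+nm_F}{2}}\;
\prod_{F\ni 0}\left(\frac{\sqrt{2\pi}}{\Gamma(1-\ell_F(c))}\right)^{V_F},
\end{equation}
up to a fourth root of unity and a factor $e^{\pi\sqrt{-1}\langle a,c\rangle}$ with $a\in\ZZ^n$. Here $E_F$ is a resultant attached to the facet $F$, and $\tau(z)$ is the trace of $h_z$ on its Jacobian ring.

The theorem of \cite{E-T} follows from \eqref{DET}, together with the exact set of parameters for which it holds (Corollary \ref{IFF}). The sufficiency of our condition on $c$ is essentially the result of \cite{S-W} used in the Addendum; the main novelty is the formula itself. We deduce \eqref{DET} from Theorem \ref{SAD}, in which the non-degeneracy is removed as well. It applies to any regular function on any smooth closed subvariety of a torus, and has no undetermined factor. It states that the saddle point approximation of the determinant becomes exact once Stirling's approximations of some explicit Gamma factors are replaced by these factors. In that generality the answer is expressed by critical points and a resolution at infinity, and we do not convert it into resultants.

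Determinants of periods have a long history. Exact formulas for hyperplane arrangements are due to Varchenko \cite{V} and Douai-Terao \cite{D-T}. Loeser-Sabbah \cite{L-S} treated integrals of products of powers of arbitrary polynomials, up to rational and periodic factors, and Douai \cite{D} studied this problem in terms of Newton polyhedra. Saito-Terasoma \cite{S-T} treated regular connections in any dimension, up to factors from the fields of definition. For irregular connections on curves see Terasoma \cite{T} and Beilinson \cite{B}. If $0\in\Int(\Delta)$ and $c=0$, the exactness of the saddle point approximation can also be read off from the Birkhoff normal form of Douai-Sabbah \cite{D-Sab}. To our knowledge, \eqref{DET} and Theorem \ref{SAD} are new in general.

Our proof borrows several ideas. Combining difference equations with saddle points goes back to Aomoto \cite{Ao}, and was applied to determinants in the works above. The comparison of the determinants of a de Rham complex and a Koszul complex comes from the theory of $\e$-factors (see \cite{B}). Our cycles are those of Pham \cite{P} and \cite[Section 5]{E-T}, except that we add a logarithmic term to the Morse function. This term removes the condition $0\in\Int(\Delta)$ imposed there.

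\section{Esterov-Takeuchi's results}\label{sec:2}

Set $T=(\CC^*)^n$, $\theta_l=x_l\partial/\partial x_l$ and $\frac{dx}{x}=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}$. The confluent $A$-hypergeometric system with parameter $c\in\CC^n$ is
\begin{gather}
\Bigl(\sum_{j=1}^N a(j)_l\,z_j\frac{\partial}{\partial z_j}+c_l\Bigr)u=0\qquad(1\leq l\leq n),\\
\partial_z^{\alpha}u=\partial_z^{\beta}u\qquad(\alpha,\beta\in\NN^N,\ A\alpha=A\beta),
\end{gather}
where $A\alpha=\sum_j\alpha_ja(j)$. Let $\Sol_z$ be the space of its holomorphic solution germs at $z\in\CC^N$. For $S\subset\ZZ^n$ with $S+A\subset S$, let $\CC[S]$ be the span of the $x^a$ ($a\in S$) and set
\begin{equation}
H(S)=\CC[S]\Big/\sum_{l=1}^n\nabla_l\,\CC[S],\qquad \nabla_l=\theta_l+\theta_l(h_z)+c_l .
\end{equation}
A solution $u$ defines a linear form $x^{A\alpha}\mapsto\partial_z^\alpha u(z)$ on $\CC[\NN A]$. By differentiating the Euler equations, we see that it kills the images of the $\nabla_l$. Hence there is an injection
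\begin{equation}\label{TAY}
\Sol_z\hookrightarrow H(\NN A)^* .
\end{equation}

\begin{definition}
(Adolphson \cite{A}) We say that $h_z$ is non-degenerate if, for every face $F$ of $\Delta$ with $0\notin F$, the function $h_z^F=\sum_{a(j)\in F}z_jx^{a(j)}$ has no critical point in $T$. We denote by $\Omega\subset\CC^N$ the set of such $z$.
\end{definition}

Let $h$ be a regular function on a smooth quasi-projective variety $U$, and $\LL$ a local system on $U$. Hien's rapid decay homology \cite{H} for $e^h\otimes\LL$ has the description
\begin{equation}\label{RD}
H_p^{\rd}(U;\LL)=H_p(U,\{\re h\leq -R\};\LL)\qquad(R\gg0)
\end{equation}
(see \cite{H-R} and \cite{MH-1}). We take \eqref{RD} as the definition for other coefficient rings. By \cite{H}, over $\CC$ these groups are dual to the corresponding algebraic de Rham cohomology groups.

The parameter $c$ is called nonresonant if $\ell_F(c)\notin\ZZ$ for all facets $F$ of $\Delta$ containing $0$. The following theorem will not be used in our proofs.

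\begin{theorem}\label{ET}
(Esterov-Takeuchi \cite[Theorem 4.5]{E-T}) If $z\in\Omega$ and $c$ is nonresonant, then the map
\begin{equation}\label{PER}
H_n^{\rd}(T;\CC x^c)\longrightarrow\Sol_z
\end{equation}
given by \eqref{INT} is an isomorphism.
\end{theorem}

\section{Determinants of logarithmic de Rham complexes}\label{sec:3}

In Sections \ref{sec:3}--\ref{sec:5}, $U$ is a smooth connected closed subvariety of dimension $n\geq1$ of a torus $(\CC^*)^k_x$, and $h$ is any regular function on $U$. For $c\in\CC^k$ we set $\omega_c=\sum_lc_l\,dx_l/x_l$.

\begin{definition}
Let $Z$ be a smooth projective compactification of $U$ such that $D=Z\setminus U=\bigcup_iD_i$ is a simple normal crossing divisor. Let $P=\sum_im_iD_i$ be an effective divisor. We say that $(Z,P)$ is adapted to $h$ if $h\in H^0(Z;\sho(P))$ and the section $dh$ of $\Omega_Z^1(\log D)(P)$ has no zero on the support $|P|$.
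\end{definition}

Such a pair always exists: take $Z$ on which $h$ extends to a morphism to $\mathbb{P}^1$, and let $P$ be the pole divisor. We fix an adapted pair. Let $\ell_i$ be the linear form on $\CC^k$ such that $\ell_i(a)$ is the order of $x^a$ along $D_i$ for $a\in\ZZ^k$. It is non-zero, because $U$ is closed in the torus. Set
\begin{equation}
I=\{i\mid m_i=0\},\qquad v_i=\deg c_{n-1}\bigl(\Omega^1_{D_i}(\log)(P)\bigr)\quad(i\in I),
\end{equation}
where the logarithmic poles are along the other components of $D$. For $i\in I$ the residue of $dh$ along $D_i$ is zero. Hence $(D_i,P|_{D_i})$ is adapted to the restriction of $h$ to $D_i^\circ=D_i\setminus\bigcup_{j\neq i}D_j$.

We fix an auxiliary vector $w\in\QQ^k$ such that $\ell_i(w)\neq0$ for all $i\in I$ and the multi-valued function
\begin{equation}
\Phi=h+\langle w,\log x\rangle
\end{equation}
has only non-degenerate critical points on $U$. By Sard's theorem, generic $w$ will do. Let $p_1,\ldots,p_V$ be the critical points. At each $p_\nu$ we fix a branch of $\log x$ and holomorphic coordinates $y$ in which $\Phi=\Phi(p_\nu)-\frac12\sum_ly_l^2$.

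For a divisor $E=\sum_ie_iD_i$ consider the complex
\begin{equation}
\CK_E^p=\Omega_Z^p(\log D)(pP-E)\otimes\CC[\hbar,\lambda,c],\qquad
\nabla=\hbar d+(\lambda\,dh+\omega_c)\wedge .
\end{equation}
The filtration by $p$ shows that $R\Gamma(Z;\CK_E)[n]$ is a perfect complex over $\CC[\hbar,\lambda,c]$. Its determinant in the sense of Knudsen-Mumford \cite{K-M} is thus free of rank one. We choose a generator $\delta_E$, which is unique up to a constant, and set $\delta=\delta_0$. Multiplication by $s^{p-n}$ in degree $p$ transforms $\nabla$ into $s\nabla$. Under this identification, $\delta$ is homogeneous in $(\hbar,\lambda,c)$ of some degree $d_0\in\ZZ$.

The section $dh+\omega_w$ of $\Omega^1_Z(\log D)(P)$ has no zero on $|P|$. It has none on $D\setminus|P|$ either, as its residues there are the $\ell_i(w)$. So at $(\hbar,\lambda,c)=(0,1,w)$ the complex $\CK_0[n]$ is a Koszul resolution of $\bigoplus_\nu\Omega^n_U|_{p_\nu}$. Near this point the hypercohomology of $\CK_0$ is therefore concentrated in degree $n$ and free of rank $V$. Take a local basis whose exterior product is $\delta$. Its restriction to the affine variety $U$ is represented by algebraic $n$-forms $\eta_j(\hbar,\lambda,c)$, $1\leq j\leq V$, which are regular in the parameters near $(0,1,w)$. We set
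\begin{equation}
\delta(w)=\det\left(\frac{\eta_j(0,1,w)}{dy_1\wedge\cdots\wedge dy_n}(p_\nu)\right)_{j,\nu}\in\CC^* .
\end{equation}

In the rest of this section we put $\hbar=1$ and invert $\lambda$.

\begin{lemma}\label{STEP}
Consider the inclusion $\CK_{E+D_i}\subset\CK_E$ over $\CC[\lambda^{\pm1},c]$.
\par\noindent (i) If $i\notin I$, it is a quasi-isomorphism.
\par\noindent (ii) If $i\in I$, it is a quasi-isomorphism after inverting $\rho=\ell_i(c)+e_i$, and it sends $\delta_{E+D_i}$ to a unit times $\rho^{v_i}\delta_E$.
\end{lemma}

\begin{proof}
(i) The operator $d+\omega_c\wedge$ maps $\CK_E^p$ into $\CK^{p+1}_{E+P}\subset\CK_{E+D_i}^{p+1}$. So the quotient is the Koszul complex on $D_i$ of the nowhere vanishing section $\lambda\,dh$, which is acyclic.

(ii) By (i) we may allow arbitrary poles along $|P|$. Let $\mathcal G=\CK_E(*P)|_{D_i}$ be the quotient. If $y_i$ is a local coordinate defining $D_i$, the contraction $\iota$ with $y_i\partial/\partial y_i$ is globally defined on $\mathcal G$. Cartan's formula gives $\nabla\iota+\iota\nabla=\rho$. Set
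\[
\mathcal A={\rm Ker}\,\iota={\rm Im}\,\iota=\Omega^\bullet_{D_i}(\log)(*P)\otimes\sho(-E)\otimes\CC[\lambda^{\pm1},c].
\]
Then $\iota$ induces a surjective morphism of complexes $\mathcal G\to(\mathcal A/\rho\mathcal A)[-1]$. Its kernel $\mathcal A+\rho\mathcal G$ is contracted by $\iota/\rho$, so it is a quasi-isomorphism.

By the argument of (i) on $D_i$, the complex $\mathcal A/\rho\mathcal A$ is quasi-isomorphic to its subcomplex with terms $\Omega^p_{D_i}(\log)(pP-E)$. By the Riemann-Roch theorem its Euler characteristic is $(-1)^{n-1}v_i$. Thus $R\Gamma(Z;\mathcal G)[n]$ is supported on $\{\rho=0\}$, and at the generic point of this hyperplane the alternating sum of the lengths of its cohomology modules is $v_i$. This sum is the order of the determinant of the inclusion.
\end{proof}

Let $\CH$ be the $n$-th cohomology of $(\Omega^\bullet(U)\otimes\CC(c)[\lambda^{\pm1}],\nabla)$. It carries the Gauss-Manin connection $\nabla_\lambda=\partial_\lambda+h$. For $a\in\ZZ^k$ it also has the semi-linear automorphism $\mathsf T_a[\eta(c)]=[x^a\eta(c+a)]$, which commutes with $\nabla_\lambda$.

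\begin{proposition}\label{FE}
The $\CC(c)[\lambda^{\pm1}]$-module $\CH$ is free of rank $V$, and $\delta$ generates $\det\CH$. There exist $C_a\in\CC^*$, $\kappa\in\ZZ^k$ and $\kappa_0,\tau_0\in\CC$ such that
\begin{align}
\mathsf T_a\delta&=C_a\lambda^{\langle\kappa,a\rangle}\prod_{i\in I}\left(\frac{\Gamma(\ell_i(c+a))}{\Gamma(\ell_i(c))}\right)^{v_i}\delta ,\label{FE1}\\
\lambda\nabla_\lambda\delta&=(\tau_0\lambda+\langle\kappa,c\rangle+\kappa_0)\,\delta .\label{FE2}
\end{align}
\end{proposition}

\begin{proof}
Over $\CC(c)[\lambda^{\pm1}]$ all the inclusions in Lemma \ref{STEP} are quasi-isomorphisms. Hence $\CK_0$ computes the de Rham cohomology modules of $U$. These are finitely generated and have a connection in $\lambda$, so they are free. By the discussion at $(0,1,w)$ and homogeneity, the rank is $V$ in degree $n$ and zero in the other degrees. This proves the first assertion.

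The operator $\mathsf T_a$ maps $\CK_0$ onto $\CK_E$ for $E=\sum_i\ell_i(a)D_i$. The units of $\CC[\lambda^{\pm1},c]$ are the monomials in $\lambda$. So Lemma \ref{STEP} gives \eqref{FE1}, with some integer $\kappa_a$ in place of $\langle\kappa,a\rangle$.

Write $\lambda\nabla_\lambda\delta=r\delta$ with $r\in\CC(c)[\lambda^{\pm1}]$. For very general $c$, the specialization of $\CH$ is the localized Fourier transform of the regular holonomic $\mathcal D$-module $H^0\int_h\sho_Ux^c$ on the affine line. Such a Fourier transform is regular at $\lambda=0$ and has slopes $\leq1$ at $\lambda=\infty$ (see \cite[Chapter V]{Sab}). The same holds for its determinant, whence $r=r_0(c)+r_1(c)\lambda$. Since $\mathsf T_a$ commutes with $\nabla_\lambda$, we have $r(\lambda,c+a)=r(\lambda,c)+\kappa_a$. Thus $\kappa_a$ is linear in $a$. A periodic rational function is constant, and \eqref{FE2} follows.
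\end{proof}

\section{A construction of the basis of cycles}\label{sec:4}

Set $\varphi=\re\Phi$, which is single-valued on $U$, and $I_\pm=\{i\in I\mid\pm\ell_i(w)>0\}$. Let $r_i\leq1$ be the norm of the canonical section of $\sho(D_i)$ for a smooth semi-algebraic Hermitian metric, and set $\sigma=\prod_ir_i^{-m_i}$. Then $h=O(\sigma)$.

Let $\tilde Z$ be the real oriented blow-up of $Z$ along the $D_i$. It is a compact manifold with corners, on which we use the $r_i$ as radial coordinates. A smooth vector field on $\tilde Z$ is called logarithmic if it is tangent to all boundary faces. Such fields are the sections of the pull-back of $T_Z(-\log D)$.

\begin{lemma}\label{VF}
There exist $\e>0$ and a logarithmic vector field $\xi$, which is gradient-like for $-\varphi$ on $U$, such that
\par\noindent (a) $\xi\varphi\leq-\e$ near $D$;
\par\noindent (b) $\xi\,\re h\leq-\e\sigma$ near $|P|$;
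\par\noindent (c) $\pm\xi\log r_i\leq-\e$ near $D_i$, for $i\in I_\pm$.
\end{lemma}

\begin{proof}
Let $q$ be a boundary point of $\tilde Z$, and $I(q)$ the set of $i\in I$ with $r_i(q)=0$. Suppose first that $q$ lies over $|P|$. The logarithmic form $\sigma^{-1}\re dh$ is non-zero at $q$, and at $q$ it kills $r_i\partial_{r_i}$ for $i\in I(q)$. By rescaling one of the other logarithmic coordinate fields, we get a field $\xi'$ near $q$ with
\begin{equation}\label{XI}
\xi'\,\re h=-\sigma,\qquad \xi'r_i=0\quad(i\in I(q)).
\end{equation}
If $q$ does not lie over $|P|$, set $\xi'=0$.

Near $q$ put $\xi=\xi'-\sum_{i\in I(q)}{\rm sign}(\ell_i(w))\,r_i\partial_{r_i}$. In the first case $\sigma^{-1}\xi\varphi$ and $\sigma^{-1}\xi\,\re h$ equal $-1$ at $q$. In the second case $\xi\varphi(q)=-\sum_{i\in I(q)}|\ell_i(w)|<0$. So the inequalities hold near $q$. They are convex conditions, and we patch these fields and $-{\rm grad}\,\varphi$ by a partition of unity.
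\end{proof}

Fix $R\gg0$. For $J\subset I_+$ set
\begin{equation}
B_J=\{\re h\leq-R\}\cup\bigcup_{i\in J}\{r_i\leq1/R\}\subset U ,
\end{equation}
and write $B=B_{I_+}$. The flow of $\xi$ is complete on $U$, and each set in this union is invariant in positive time. Since $\xi\sigma=O(\sigma)$, for small $\e'>0$ the function $\re h+\e'\sigma$ decreases along the flow near $|P|$. Away from $|P|$ it is bounded. Hence on the forward orbit of any compact subset of $U$ we have
\begin{equation}\label{EST}
\re h\leq M-\e'\sigma,\qquad r_i\geq1/M\quad(i\in I_-)
\end{equation}
for some constant $M$.

Let $\hat U$ be the inverse image of $U$ by $\exp:\CC^k\to(\CC^*)^k$, and $\Lambda=\ZZ[t_1^{\pm1},\ldots,t_k^{\pm1}]$ the group ring of the covering group. Homology with coefficients in $\Lambda$ means integral homology of the inverse images in $\hat U$. Our branches of $\log x$ lift the points $p_\nu$ to $\hat U$.

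\begin{proposition}\label{BAS}
We have $H_p(U,B;\Lambda)=0$ for $p\neq n$, and $H_n(U,B;\Lambda)$ is free over $\Lambda$. It has a basis $\gamma_1,\ldots,\gamma_V$ such that $\gamma_\nu$ is the sum of a small disc in $\{y\in\RR^n\}$ centered at $p_\nu$, with the standard orientation, and a compact chain in $\{\varphi<\varphi(p_\nu)\}$.
\end{proposition}

\begin{proof}
Let $B'=\{\varphi\leq-R\}$, which is also invariant in positive time. By (a), $\varphi$ tends uniformly to $-\infty$ along the orbit of a compact subset of $B$ or $B'$. By \eqref{EST}, the part of this orbit outside $B$ is relatively compact in $U$. So the flow carries every compact subset of $B$ or $B'$ into $B\cap B'$. The inclusions of $B\cap B'$ in $B$ and in $B'$ are thus weak homotopy equivalences, and $H_\bullet(U,B;\Lambda)\simeq H_\bullet(U,B';\Lambda)$.

By (a) and the completeness of the flow, Morse theory applies to $\varphi$. All critical points have index $n$. So the homology of each regular sublevel set relative to $B'$, and that of $U$, is free and concentrated in degree $n$. In particular the boundary of the disc at $p_\nu$ bounds, modulo $B'$, in a lower sublevel set. The relative cycles obtained in this way form a basis. By the flow we extend them so that their boundaries lie in $B\cap B'$.
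\end{proof}

For a compact relative $n$-cycle $\gamma$ of $(U,B)$ with coefficients in $\Lambda$, let $\bar\gamma$ be the locally finite cycle obtained by attaching to $\gamma$ the forward orbit of $\partial\gamma$. For $\eta\in\Omega^n(U)$ and $\lambda>0$ set
\begin{equation}\label{PAIR}
\langle\gamma,\eta\rangle(\lambda,c)=\int_{\bar\gamma}e^{\lambda h}x^c\,\eta .
\end{equation}

\begin{lemma}\label{CONV}
For some constant $M_\eta$, the integral \eqref{PAIR} converges absolutely and locally uniformly when
\begin{equation}\label{CONE}
\re\ell_i(c)>M_\eta(1+|\im c|)\qquad(i\in I_+).
\end{equation}
It induces a pairing of $H_n(U,B;\Lambda)$ and $\CH$, with values in functions of $(\lambda,c)$ meromorphic in $c\in\CC^k$. Under this pairing $t_l$, $\mathsf T_a$ and $\nabla_\lambda$ become $e^{2\pi\sqrt{-1}c_l}$, the shift by $a$, and $\partial_\lambda$. If $\partial\gamma\subset B_\emptyset$, the integral converges for all $c$ and equals Hien's period.
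\end{lemma}

\begin{proof}
Give $U$ the Riemannian metric induced by a metric on $T_Z(-\log D)$. Since $\tilde Z$ is compact, in time $s$ the flow changes $\log x$ and $\log r_i$ by $O(s)$, and stretches tangent vectors by at most $e^{O(s)}$. Hence the pull-back of $\eta$ by the flow is bounded by $e^{O(s)}$ on compact sets.

On a trajectory starting in $B_\emptyset$, (b) gives $\re h\leq-Re^{\e''s}$ for some $\e''>0$. This dominates all other factors. On a trajectory starting in $\{r_i\leq1/R\}$ with $i\in I_+$, we have $r_i\leq e^{-\e s}$. Moreover \eqref{EST} gives
\[
|e^{\lambda h}x^c|\leq{\rm const}\cdot e^{O(|\im c|s)}\prod_{j\in I_+}r_j^{\re\ell_j(c)} .
\]
This proves the convergence. The same estimates hold for chains and forms of any degree. By Stokes' formula, the integral then depends only on the classes of $\gamma$ and $\eta$, in a region of the form \eqref{CONE}.

Fix a basis of $\CH$. For a positive integral multiple $a\in\ZZ^k$ of $w$, its image by $\mathsf T_a$ is again a basis, whose periods converge in the translate by $-a$ of a fixed region \eqref{CONE}. These translates exhaust $\CC^k$, which gives the meromorphic continuation.

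Finally, cut a rapid decay cycle at a small distance from $D$. As this distance tends to zero, so do the integral over the discarded part and, by the first estimate above, the integral over the orbit of the cut. This proves the last assertion.
\end{proof}

\section{An exact saddle point formula}\label{sec:5}

For the basis in Proposition \ref{BAS} we define the determinant of periods by
\begin{equation}
W(\lambda,c)=\langle\gamma_1\wedge\cdots\wedge\gamma_V,\ \delta\rangle .
\end{equation}
Set $G_i(s)=\Gamma(s)$ for $i\in I_+$, and $G_i(s)=2\pi/\Gamma(1-s)$ for $i\in I_-$.

\begin{theorem}\label{SAD}
As meromorphic functions of $c\in\CC^k$, we have
\begin{equation}\label{SADF}
W(1,c)=(2\pi)^{\frac{nV}{2}}\,\delta(w)\prod_{\nu=1}^Ve^{h(p_\nu)}p_\nu^{\,c}\ \prod_{i\in I}\left(\frac{e^{\ell_i(w)}\,G_i(\ell_i(c))}{\sqrt{2\pi}\,|\ell_i(w)|^{\ell_i(c)-\frac12}}\right)^{v_i}.
\end{equation}
\end{theorem}

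\begin{proof}
We have $G_i(s+1)=\pm sG_i(s)$. By Proposition \ref{FE} and Lemma \ref{CONV}, for a suitable $\beta\in\CC^k$ the function
\begin{equation}
W_0(\lambda,c)=e^{\tau_0\lambda+\langle\beta,c\rangle}\lambda^{\langle\kappa,c\rangle+\kappa_0}\prod_{i\in I}G_i(\ell_i(c))^{v_i}
\end{equation}
satisfies the same difference and differential equations as $W$. Thus $W=\Pi(c)W_0$, where $\Pi$ is meromorphic, $\ZZ^k$-periodic and independent of $\lambda$.

Fix $c'\in\CC^k$, put $c=\lambda w+c'$, and let $\lambda\to+\infty$. Eventually \eqref{CONE} holds. By the homogeneity of $\delta$,
\[
W(\lambda,\lambda w+c')=\lambda^{d_0}\det\left(\int_{\bar\gamma_\nu}e^{\lambda\Phi}x^{c'}\,\eta_j\Bigl(\frac1\lambda,1,w+\frac{c'}{\lambda}\Bigr)\right)_{j,\nu}.
\]
The $\eta_j$ are combinations of finitely many fixed forms, with coefficients that converge as $\lambda\to\infty$. Outside its disc, $\bar\gamma_\nu$ lies in $\{\varphi\leq\varphi(p_\nu)-\e\}$ for some $\e>0$. The integrals converge absolutely for one large value of $\lambda$, so this part contributes $O(e^{\lambda(\varphi(p_\nu)-\e)})$. Laplace's method on the discs now gives
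\begin{equation}\label{LAP}
W(\lambda,\lambda w+c')\sim\lambda^{d_0}\left(\frac{2\pi}{\lambda}\right)^{\frac{nV}2}\delta(w)\prod_\nu e^{\lambda\Phi(p_\nu)}p_\nu^{\,c'} .
\end{equation}
For either sign of $\ell_i(w)$, Stirling's formula reads
\begin{equation}\label{STI}
G_i(\ell_i(\lambda w+c'))\sim\sqrt{2\pi}\,|\lambda\ell_i(w)|^{\ell_i(\lambda w+c')-\frac12}\,e^{-\lambda\ell_i(w)} .
\end{equation}
Both right hand sides have the form
\begin{equation}\label{ELE}
\exp(\alpha_1\lambda\log\lambda+\alpha_2\lambda+\alpha_3(c')\log\lambda+\alpha_4(c')),
\end{equation}
where $\alpha_1,\alpha_2$ are constants and $\alpha_3,\alpha_4$ are affine functions. Hence $\Pi(\lambda w+c')$ is also asymptotic to a function of this form.

Let $\lambda$ tend to infinity through values with $\lambda w\in\ZZ^k$. By periodicity $\Pi(c')$ is finite and non-zero, and
\[
\Pi(c')/\Pi(0)=\lim\lambda^{\alpha_3(c')-\alpha_3(0)}e^{\alpha_4(c')-\alpha_4(0)} .
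\]
This holds for all $c'\in\CC^k$. Therefore $\alpha_3$ is constant, and $\Pi$ is the exponential of an affine function.

Now replace each $G_i$ in $W(\lambda,\lambda w+c')=\Pi W_0$ by the right hand side of \eqref{STI}. The result has the form \eqref{ELE}, and it is asymptotic to the right hand side of \eqref{LAP} as $\lambda\to+\infty$ in $\RR$. Two functions of the form \eqref{ELE} which are asymptotic to each other coincide for all $\lambda>0$. Putting $\lambda=1$ and $c'=c-w$ in this identity, we obtain \eqref{SADF}.
\end{proof}

We write $f\doteq g$ if $f=(\sqrt{-1})^je^{\pi\sqrt{-1}\langle a,c\rangle}g$ for some $j\in\ZZ$ and $a\in\ZZ^k$. For real $c$ this implies $|f|=|g|$.

If $I_+=\emptyset$, the $\gamma_\nu$ form a basis of $H_n^{\rd}(U;\Lambda)$. In general we can pass to the rapid decay homology as follows. The pair $(U,B_\emptyset)$ is semi-algebraic, so its chain complex with coefficients in $\Lambda$ is perfect. Shift it so that the $n$-chains are in degree zero. Its determinant has a generator $\gamma^{\rd}$, unique up to a unit $\pm t^a$.

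\begin{corollary}\label{HIEN}
Over the fraction field of $\Lambda$, the rapid decay homology is concentrated in degree $n$. Moreover $\langle\gamma^{\rd},\delta\rangle(1,c)$ is given, in the sense of $\doteq$, by the right hand side of \eqref{SADF} with $G_i(s)=2\pi/\Gamma(1-s)$ for all $i\in I$.
\end{corollary}

\begin{proof}
Let $J\subset I_+$ and $i\in I_+\setminus J$. Correct $\partial_{r_i}$ locally by a multiple of the field $\xi'$ in \eqref{XI}, and patch. We get a smooth vector field near the face $\{r_i=0\}$ of $\tilde Z$, along which $r_i$ has derivative $1$. It is tangent to the other faces, kills $\re h$ near $|P|$, and kills $r_j$ near $D_j$ for $j\in J$. For $R\gg0$ its flow gives a collar compatible with $B_J$.

By excision, the chain complex of $(B_{J\cup\{i\}},B_J)$ is thus equivalent to that of a circle bundle over the pair $(D_i^\circ,B_J^{(i)})$, where $B_J^{(i)}\subset D_i^\circ$ is defined like $B_J$. Let $t^{\ell_i}\neq1$ be the class of the fiber. Each relative $d$-cell of the base contributes the complex $t^{\ell_i}-1:\Lambda\to\Lambda$ in degrees $d+1$ and $d$.

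The same collar argument on $D_i$ shows that $\chi(D_i^\circ,B_J^{(i)})$ does not depend on $J$. For $J=\emptyset$ it is, by Hien's duality, the Euler characteristic of the de Rham cohomology of $(D_i^\circ,d+dh)$. By the proof of Lemma \ref{STEP} with $c=0$, that cohomology is computed by the complex with terms $\Omega^p_{D_i}(\log)(pP)$. So this number is $(-1)^{n-1}v_i$.

The exact sequences of the triples $(U,B_{J\cup\{i\}},B_J)$ now give the first assertion and
\[
\gamma^{\rd}=\pm t^a\prod_{i\in I_+}(t^{\ell_i}-1)^{v_i}\,\gamma_1\wedge\cdots\wedge\gamma_V .
\]
We conclude by the reflection formula
\[
(e^{2\pi\sqrt{-1}s}-1)\Gamma(s)=2\pi\sqrt{-1}\,e^{\pi\sqrt{-1}s}/\Gamma(1-s).\qedhere
\]
\end{proof}

Theorem \ref{SAD} and Corollary \ref{HIEN} apply to $U=T$ and $h=h_z$ for every $z\in\CC^N$, whether or not $z\in\Omega$.

\section{The determinant of the integral representation}\label{sec:6}

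\subsection{Preliminary results on resultants}

We return to the situation of Section \ref{sec:2} and fix $z\in\Omega$. Let $Z$ be the toric variety of a smooth projective subdivision of the dual fan of $\Delta$, and set $m_i=-\min_\Delta\ell_i$. The non-degeneracy of $h_z$ means precisely that $(Z,P)$ is adapted to $h_z$.

The bundle $\Omega_Z^1(\log D)$ is trivial. Hence $V=P^n=\Vol(\Delta)$ and $v_i=P^{n-1}\cdot D_i$. The latter number is $V_F$ if $D_i$ is the divisor $D_F$ corresponding to a facet $F$, and zero otherwise.

Let $L_p$ be the span of the monomials $x^a$ with $a\in p\Delta\cap\ZZ^n$. For $p\geq0$ the sheaf $\sho(pP)$ is globally generated, has no higher cohomology, and $H^0(Z;\sho(pP))=L_p$. This holds also over $\ZZ$. So $R\Gamma(Z;\CK_0)$ is the finite complex
\begin{equation}
K^\bullet:\quad L_0\longrightarrow L_1\otimes\CC^n\longrightarrow\cdots\longrightarrow L_n\otimes\textstyle\bigwedge^n\CC^n ,
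\end{equation}
whose differential at $\hbar=\lambda=1$ is $\sum_l\frac{dx_l}{x_l}\wedge\nabla_l$. We normalize $\delta$, up to sign, by the monomial bases. This is the determinant of a based complex in the sense of \cite[Appendix A]{G-K-Z-2}.

Set $\bar S=\ZZ^n\cap\RR_{\geq0}A$. The next lemma goes back to Kouchnirenko \cite{K} and Adolphson \cite{A}.

\begin{lemma}\label{CM}
The ring $\CC[\bar S]$ is free of rank $V$ over $\CC[\theta_1h_z,\ldots,\theta_nh_z]$. For $\hbar=\lambda=1$ and every $c$, we have $H^p(K^\bullet)=0$ if $p\neq n$, and $H^n(K^\bullet)=H(\bar S)$ has dimension $V$.
\end{lemma}

\begin{proof}
The ring $\bigoplus_pL_px_0^p$ is Cohen-Macaulay of dimension $n+1$ by Hochster's theorem. By non-degeneracy, $x_0,x_0\theta_1h_z,\ldots,x_0\theta_nh_z$ is a system of parameters. So the $\theta_lh_z$ form a regular sequence on $\bigoplus_pL_p/L_{p-1}$, with a quotient of dimension $P^n=V$. Filtering $\CC[\bar S]=\bigcup_pL_p$ by the $L_p$, we get the freeness, the vanishing and $\dim H(\bar S)=V$. The equality $H^n(K^\bullet)=H(\bar S)$ follows from Lemma \ref{STEP} (i).
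\end{proof}

We define
\begin{equation}
\tau(z)=\text{the trace of }h_z\text{ on }\CC[\bar S]/(\theta_1h_z,\ldots,\theta_nh_z).
\end{equation}

Let $\mathbb A$ be the affine space over $\ZZ$ of systems $g=(g_1,\ldots,g_n)$ of Laurent polynomials supported in $\Delta$. Regard the $g_l$ as sections of $\sho(P)$, and let $Y\subset\mathbb A\times Z$ be their zero scheme over $\ZZ$. It is a vector bundle over $Z$. Let $q:Y\to\mathbb A$ be the projection.

For a facet $F$, the resultant $\Res_F(g)$ is the integral polynomial, unique up to sign, whose divisor is $q_*(Y|_{D_F})$. It depends only on the $F$-parts of the $g_l$ and is homogeneous of degree $V_F$ in each of them. It is the sparse resultant with lattice multiplicity, as in \cite{D-S}. If $D_i$ does not correspond to a facet, then $q_*(Y|_{D_i})=0$.

For generic $g$ over $\CC$, let $p_1,\ldots,p_V\in T$ be its zeros and $J=\det(\theta_lg_m)$. Give $K^\bullet$ the Koszul differential of $g$. Evaluation at the $p_\nu$ identifies its cohomology with $\CC^V$, and sends $\delta$ to a number $\mathcal V(g)$. This is a generalized Vandermonde determinant. The first formula below is due to Pedersen-Sturmfels \cite{P-S} (see also \cite{D-S}).

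\begin{lemma}\label{RES}
For $a\in\ZZ^n$ we have
\begin{equation}
\prod_\nu p_\nu^{\,a}=\pm\prod_F\Res_F(g)^{\ell_F(a)},\qquad
\frac{\mathcal V(g)^2}{\prod_\nu J(p_\nu)}=\pm\prod_F\Res_F(g)^{-1-nm_F}.
\end{equation}
\end{lemma}

\begin{proof}
All the terms are rational functions on the scheme $\mathbb A$, whose only units are $\pm1$. So it suffices to compare divisors. The morphism $q$ is proper and generically finite, and $Y$ is integral and regular. After removing from $\mathbb A$ a closed subset of codimension $\geq2$, we may thus assume that $q$ is finite and flat. The divisor of the norm of $x^a$ is $q_*({\rm div}\,x^a)$, which proves the first formula.

The Koszul complex of $g$ resolves $\sho_Y(nP)$. Hence $K^\bullet$ resolves the vector bundle $q_*\sho_Y(nP)$, and $\delta$ generates its determinant. By adjunction, the relative dualizing sheaf of $q$ is $\sho_Y(nP-D)$. By duality for finite flat complete intersections \cite[Chapter III]{Ha}, the residue pairing
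\[
(f,f')\longmapsto\sum_\nu f(p_\nu)f'(p_\nu)/J(p_\nu)
\]
is therefore perfect between $q_*\sho_Y(nP)$ and $q_*\sho_Y(-D)$.

The left hand side of the second formula is the Gram determinant of this pairing on $\delta$. So its divisor is minus that of the determinant of the inclusion $q_*\sho_Y(-D)\subset q_*\sho_Y(nP)$. The latter divisor is $q_*(nP+D)=\sum_F(1+nm_F)\,{\rm div}\,\Res_F$.
\end{proof}

We shall apply the lemma to $g_l=\theta_lh_z+w_l$. Define $E_F(z)$ by
\begin{equation}\label{EF}
\Res_F(g)=\begin{cases}E_F(z)&(0\notin F),\\ \ell_F(w)^{V_F}E_F(z)&(0\in F).\end{cases}
\end{equation}
Then $E_F(z)$ is non-zero and independent of $w$. For $0\notin F$ this is clear; in this case $E_F$ is essentially the principal $A$-determinant of $h_z^F$ (see \cite[Chapter 10]{G-K-Z-2}).

For $0\in F$, make a unimodular change of variables so that $\ell_F(a)=a_1$. The $F$-part of $g_1$ is then the constant $w_1$, so $E_F=\Res_F(1,g_2,\ldots,g_n)$. A common zero of the sections $1,g_2,\ldots,g_n$ on $D_F$ would be a zero of $dh_z$ on $|P|$. Thus $E_F$ is a polynomial in $w$ without zeros, hence a non-zero constant.

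\subsection{The main theorem}

\begin{theorem}\label{Main}
Let $z\in\Omega$. Then $H_p^{\rd}(T;\Lambda)=0$ for $p\neq n$, and $H_n^{\rd}(T;\Lambda)$ is a free $\Lambda$-module of rank $V=\Vol(\Delta)$. For any basis $\gamma_1,\ldots,\gamma_V$ of it, let $W(z,c)$ be the determinant, with respect to $\delta$, of the period map
\begin{equation}\label{PM}
H(\bar S)\longrightarrow\CC^V,\qquad f\longmapsto\left(\int_{\gamma_\nu}e^{h_z}x^cf\,\frac{dx}x\right)_\nu .
\end{equation}
Then we have the following identity of entire functions of $c\in\CC^n$:
\begin{equation}\label{MF}
W(z,c)\doteq(2\pi)^{\frac{nV}{2}}\,e^{\tau(z)}\prod_{F}E_F(z)^{\ell_F(c)-\frac{1+nm_F}{2}}\prod_{F\ni 0}\left(\frac{\sqrt{2\pi}}{\Gamma(1-\ell_F(c))}\right)^{V_F},
\end{equation}
where $F$ ranges over the facets of $\Delta$.
\end{theorem}

\begin{proof}
Take a generic rational vector $w$ in the interior of $-\RR_{\geq0}A$. For $i\in I$ the form $\ell_i$ is non-zero and is non-negative on $A$, so $\ell_i(w)<0$. Thus $I_+=\emptyset$, and the first assertion is Proposition \ref{BAS}. The function $W(z,c)$ is entire in $c$ by Lemmas \ref{CONV} and \ref{CM}.

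A change of basis multiplies $W$ by $\pm e^{2\pi\sqrt{-1}\langle a,c\rangle}$, so we may use Theorem \ref{SAD}. The critical points of $\Phi$ are the zeros of $g_l=\theta_lh_z+w_l$, and $J$ is the Hessian of $\Phi$ in the coordinates $\log x$. Hence $\delta(w)^2=\pm\mathcal V(g)^2/\prod_\nu J(p_\nu)$. By Lemma \ref{RES},
\[
\delta(w)\prod_\nu p_\nu^{\,c}\doteq\prod_F\Res_F(g)^{\ell_F(c)-\frac{1+nm_F}2}.
\]
If $0\in F$, then $m_F=0$. So by \eqref{EF} the powers of $|\ell_F(w)|$ in \eqref{SADF} cancel. We obtain \eqref{MF} with $\tau(z)$ replaced by
\[
\tau(z,w)=\sum_\nu h_z(p_\nu)+\sum_{F\ni0}V_F\,\ell_F(w).
\]

The first sum is the trace of $h_z$ on $\CC[\bar S]/(g_1,\ldots,g_n)$. By Lemma \ref{CM}, $\tau(z,w)$ is therefore a polynomial in $w$, and its value at $w=0$ is $\tau(z)$. Putting $c=0$ in the formula just proved, we see that $e^{4\tau(z,w)}$ is the same for all admissible $w$. These are dense in an open subset of $\RR^n$, so the polynomial is constant.
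\end{proof}

\begin{remark}\label{WR}
Let $u_\nu(z)$ be the integral \eqref{INT} over $\gamma_\nu$, and let $\alpha_1,\ldots,\alpha_V\in\NN^N$. Write $[x^{A\alpha_1}]\wedge\cdots\wedge[x^{A\alpha_V}]=\varrho(z,c)\,\delta$. The factor $\varrho$ is polynomial in $c$, rational in $z$, and computed by linear algebra. Then $\det(\partial_z^{\alpha_j}u_\nu)=\varrho W$. Thus Theorem \ref{Main} evaluates every Wronskian of the functions \eqref{INT}.
\end{remark}

We now recover Theorem \ref{ET} in its sharp form. For a face $F$ of the cone $\RR_{\geq0}A$, set $A_F=A\cap F$ and let $\CC F$ be its complex span. The cosets that violate condition (iii) below are Berkesch's ranking lattices \cite{Be} for the parameter $-c$.

\begin{corollary}\label{IFF}
For $z\in\Omega$ and $c\in\CC^n$ the following are equivalent.
\par\noindent (i) The map \eqref{PER} is an isomorphism.
\par\noindent (ii) The map \eqref{PER} is injective.
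\par\noindent (iii) For every face $F$ of $\RR_{\geq0}A$ and every $b\in\ZZ^n$ with $b+c\in\CC F$, the coset $b+\ZZ A_F$ meets $\NN A$.
\par\noindent These conditions hold if $c$ is nonresonant.
\end{corollary}

\begin{proof}
By freeness, the $\gamma_\nu$ give a basis of $H_n^{\rd}(T;\CC x^c)$ for every $c$. Take $a\in\bar S$ with $\re\ell_F(c-a)<1$ for all facets $F\ni0$ of $\Delta$. By Theorem \ref{Main} for the parameter $c-a$, the periods identify $H(\bar S-a)$ with the dual of $H_n^{\rd}(T;\CC x^c)$. Taking the limit over $a$, we see that the same holds for $H(\ZZ^n)$.

Assume (iii). The graded $\CC[\NN A]$-module $\CC[\bar S-a]/\CC[\NN A]$ is finitely generated. So it has a finite filtration with quotients $\CC[b+\NN A_F]$, on which the $x^{a(j)}$ with $a(j)\notin F$ act by zero. For such a quotient, $b+\ZZ A_F$ does not meet $\NN A$, since otherwise $b+\NN A_F$ would. Hence $b+c\notin\CC F$.

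Choose a linear form $\mu$ vanishing on $F$ with $\mu(b+c)=1$. Then $\sum_l\mu_l\nabla_l$ acts on this quotient as the identity, so the Koszul complex of the $\nabla_l$ on it is acyclic. It follows that $H(\NN A)\simeq H(\bar S-a)$. Thus the composite of \eqref{PER} and the injection \eqref{TAY} is bijective, which gives (i).

Clearly (i) implies (ii). Suppose that (iii) fails for a coset $S=b+\ZZ A_F$. The polynomial $h_z^F$ is non-degenerate. Apply the first paragraph to $A_F\subset\ZZ A_F$ and the parameter $b+c$; the case $F=\{0\}$ is trivial. We get a non-zero linear form $\psi$ on $\CC[S]$ which kills the images of all the operators $\theta_l+\theta_l(h_z^F)+c_l$.

For $f\in\CC[\ZZ^n]$, the expansion of $f\exp(h_z-h_z^F)$ has only finitely many terms with exponents in $S$. Let $\tilde\psi(f)$ be the value of $\psi$ on their sum. Then $\tilde\psi$ kills the images of the $\nabla_l$, equals $\psi$ on $\CC[S]$, and vanishes on $\CC[\NN A]$. It thus corresponds to a non-zero element of the kernel of \eqref{PER}, and (ii) fails.

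Finally, if $c$ is nonresonant, then $b+c\in\CC F$ forces $A_F=A$, so (iii) holds.
\end{proof}

The zeros in \eqref{MF} can be avoided by choosing another $w$. This gives the following explicit counterpart, in terms of cycles, of Steiner's description \cite{St} of the normal case by mixed direct images.

\begin{corollary}\label{SAT}
Assume that $\NN A=\bar S$, and let $z\in\Omega$ and $c\in\CC^n$ be arbitrary. Choose $w$ so that $I_+=\{i\in I\mid\re\ell_i(c)>0\}$. Then the integrals \eqref{INT} over $\bar\gamma_1,\ldots,\bar\gamma_V$, continued analytically in the parameter, are holomorphic at $c$ and form a basis of $\Sol_z$.
\end{corollary}

\begin{proof}
Such a $w$ is obtained by moving $\re c$ slightly in an interior direction of $-\RR_{\geq0}A$. Let $a\in\ZZ^n$ be a large multiple of $w$. When we pass from $E=0$ to $E={\rm div}\,x^a$, the factors $\rho$ in Lemma \ref{STEP} are $\ell_i(c)+e$, with $e\geq0$ for $i\in I_+$ and $e\leq-1$ for $i\in I_-$. None of them vanishes at $c$.

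The quasi-isomorphisms of that lemma hold equally for the family of all $h_{z'}$ with $z'\in\Omega$. So, modulo exact forms, every element of $K^n$ is a combination of elements of $x^aK^n$ with coefficients regular at $(z,c)$. The periods of $x^aK^n$ converge uniformly near $(z,c)$, by \eqref{EST} and the proof of Lemma \ref{CONV}. This proves the holomorphy.

The right hand side of \eqref{SADF} is finite and non-zero at $c$. Hence our solutions give a basis of $H(\bar S)^*$, and we conclude by \eqref{TAY}.
\end{proof}

\begin{example}
{\rm
(i) Let $n=1$ and $h_z=z_1x+\cdots+z_mx^m$. Then $\delta=\pm(mz_m)^{-1}[1]\wedge\cdots\wedge[x^{m-1}]$, and
\[
\det\left(\int_{\gamma_\nu}e^{h_z}x^{c+j-1}dx\right)_{0\leq j<m,\ \nu}\doteq\frac{(2\pi)^{\frac{m+1}2}\,e^{\tau}\,(mz_m)^{-c-\frac{m-1}2}}{\Gamma(1-c)},
\]
where $\tau$ is the sum of the critical values of $h_z$ (cf. \cite{T}). For $h_z=-x^m$ this amounts to Gauss' multiplication formula. For $h_z=x^3/3-sx$ and $c=0$ it gives the Wronskian of the Airy functions.

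\smallskip\noindent
(ii) For $h_z=z_1x+z_2/x$, the determinant of the periods of $1$ and $x$ is $\doteq2\pi z_1^{-c-1}z_2^{c}$. This is the relation $K_c(s)I_{c+1}(s)+K_{c+1}(s)I_c(s)=1/s$ between Bessel functions.

\smallskip\noindent
(iii) Let $h_z=z_1x^2+z_2xy+z_3y^2+z_4x+z_5y$ and $d=4z_1z_3-z_2^2$. The three polynomials $E_F$ are $E=4z_1z_3d$, $(2z_3)^2$ and $(2z_1)^2$. Filtering $K^\bullet$ by the total degree, we find $[1]\wedge[x]\wedge[y]\wedge[xy]=\pm4z_1z_3E^2\,\delta$. So the $4\times4$ determinant of the periods of $1,x,y,xy$ is
\[
\doteq\frac{(2\pi)^6\,e^{\tau}\,d^{-c_1-c_2-\frac12}\,(2z_1)^{c_2-c_1-\frac12}\,(2z_3)^{c_1-c_2-\frac12}}{\Gamma(1-c_1)^2\,\Gamma(1-c_2)^2},
\]
where
\[
\tau=-\frac{z_4^2}{4z_1}-\frac{z_5^2}{4z_3}-\frac{z_3z_4^2-z_2z_4z_5+z_1z_5^2}{d}.
\]
}
\end{example}

\end{document}
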